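\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\vecc}{\operatorname{vec}}
\newcommand{\I}{\mathcal I}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{exm}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Confidence Intervals for Panel Data Models with Unknown Clusters and Arbitrary Serial Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper shows that inference in a linear panel regression requires neither known clusters nor weak serial dependence. Suppose the errors are a sum of independent symmetric shocks, each with its own unknown loadings on the units and its own time path. No consistent standard error exists in this model, even when clusters have two members. We nevertheless construct a confidence interval that is valid in finite samples, with no moment, mixing, stationarity or sparsity condition. For regular designs and light-tailed errors its length is of order $(NT)^{-1/2}$. The construction estimates a variance by exchanging the dates of pairs of observations. Two companion procedures have explicit critical values, one for panels with as few as five periods and one for fixed-effects OLS. Lower bounds show that the main restrictions cannot be dropped.
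\end{abstract}

\section{Introduction}\label{intro}

The model studied in this paper is
\begin{equation}\label{model}
y_{it}=x_{it}'\beta+\alpha_i+\mu_t+u_{it},\qquad i\le N,\quad t\le T,
\end{equation}
with $k$ strictly exogenous regressors and with individual and time effects. We want a confidence interval for $\beta_1$ when $u_{it}$ is correlated over time and across units, and neither pattern is known.

Existing methods find replications in one of two places. The first is a known grouping of the units. The clustered standard errors of \cite{arellano} and \cite{hansen} leave serial correlation unrestricted, which \cite{bdm} showed to be important, but they need groups that are known to be independent. So do the tests of \cite{im} and \cite{crs}. The second is a long, weakly dependent time series. \cite{dk} and \cite{vogelsang} apply the method of \cite{nw} to cross-sectional sums, and \cite{hs} remove the bandwidth under stationarity. \cite{chs} and \cite{hl} allow mixing common effects in two-way clustering.

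\cite{bcl} posed the problem of unknown clusters and addressed it by thresholding pairwise long-run covariances. Their theorem assumes mixing, sparsity, exponential tails, and $T$ large relative to $\log N$. \cite{cai} recovers the clusters themselves, again from a long panel. Other approaches use outside information: a distance between units \citep{chkv}, auxiliary outcomes \citep{dikr}, or the dependence structure of the regressor \citep{dlzz}. With no information on dependence, \cite{leung} obtains tests at a slower rate when the variance is bounded, and \cite{ks} prove that a mean cannot be consistently discriminated when it is not. This leaves open the common case in which the clusters are unknown and the periods are few, persistent or nonstationary.

We show that this case can be solved. If each shock has one loading vector and one time path, then
\begin{equation}\label{sym}
Eu_{it}u_{js}=Eu_{is}u_{jt}\qquad\text{for all }i,j,t,s,
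\end{equation}
whatever the loadings and paths are. Every covariance therefore has a second unbiased estimate, in which the two dates are exchanged. Unlike the direct estimates, the exchanged ones are not annihilated by the normal equations. Their weighted sum is too noisy to be consistent, but it is unlikely to be close to zero, and that is enough for a confidence interval.

Our main result, Theorem \ref{main}, gives a distribution-free interval that is valid in finite samples. For regular designs and light-tailed errors it has the same order of length as the best interval for errors known to be i.i.d.\ normal. To our knowledge it is the first such interval that allows both unknown clusters and arbitrary serial dependence. Theorem \ref{normal} gives an interval with normal critical values. It applies with fixed $T$, and it covers all stationary patterns of leads and lags as well as \eqref{sym}. Theorem \ref{ols} gives a standard error for OLS that is used with the critical value 3.3 in place of 1.96. Theorem \ref{lower} gives the corresponding lower bounds.

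Several ingredients come from earlier work. Condition \eqref{sym} is the ``full symmetry'' of space-time statistics \citep{gneiting}. Exchanging dates is the partial transpose of quantum information theory \citep{peres}; \cite{sh} study the related notion of separability for covariance matrices. Lemma \ref{red} is the reduction criterion of \cite{hh}, and \eqref{omega} uses an instance of the majorization theorem of \cite{hiroshima}. For diagonal matrices, which correspond to known independent groups, our Frobenius-norm inequalities reduce to results of \cite{efron} and \cite{bs}. Pairing an inconsistent standard error with an adjusted critical value follows \cite{kv}.

Section \ref{sec2} presents the intervals and their properties, Section \ref{sec3} gives the lower bounds, and Section \ref{sec4} concludes. Appendix \ref{app} contains the proofs.

We write $\|\cdot\|$ for the operator or Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $|\I|$ for the Lebesgue measure of a set $\I$. The variables $Z,Z'$ are independent standard normals, and $z_\tau$ solves $P(|Z|>z_\tau)=\tau$ for a level $\tau\in(0,1/2)$. The letters $C,c$ denote positive numerical constants that may change from line to line. All probabilities are conditional on the regressors.

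\section{Standard Errors and Confidence Intervals}\label{sec2}

Let $Y$, $U$ and $X_1,\dots,X_k$ be the $N\times T$ matrices of outcomes, errors and regressors, and let $u_t$ be the $t$th column of $U$. The fixed effects absorb row and column means, so we take each $X_j$ to have zero row and column sums.

\subsection{Exchanging dates}

\begin{assum}\label{shocks}
$U=\sum_{g=1}^G\lambda_gf_g'$, where $\lambda_g\in\mathbb R^N$ and $f_g\in\mathbb R^T$ may be random. The $G$ terms are independent, and each has the same distribution as its negative.
\end{assum}

Nothing is assumed about $G$, and neither $\lambda_g$ nor $f_g$ is observed. Symmetry refers to the whole path $f_g$, which may be nonlinear, nonstationary or heavy-tailed.

\begin{exm}
Let $u_{it}=\sum_g\lambda_{ig}f_{gt}+e_{it}$, where the series $f_g$ and $e_i$ are independent and symmetric, each with its own law. The support of $\lambda_g$ is a cluster. Clusters may overlap and may have any size, and the loadings may be arbitrarily weak. Multiway random effects, factor models and contemporaneous spatial autoregressions are special cases, as are all three simulation designs of \cite{bcl}. The assumption excludes a shock that reaches different units with different delays. Such shocks are treated in Sections \ref{secnormal} and \ref{secols}.
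\end{exm}

With finite variances, Assumption \ref{shocks} implies \eqref{sym}. For any $N\times T$ weight matrix $F$, it follows that
\begin{equation}\label{swap}
\var\{\tr(F'U)\}=\sum_{i,j,t,s}F_{it}F_{js}Eu_{it}u_{js}
=\sum_{i,j,t,s}F_{it}F_{js}Eu_{is}u_{jt}=E\tr\{(F'U)^2\}.
\end{equation}
With OLS weights and residuals, the sample version of the first sum is identically zero. That of the second sum is not.

To use \eqref{swap} in finite samples, we reduce the data to a square matrix.

\begin{assum}\label{design}
The matrices $A$ $(N\times r)$ and $B$ $(T\times r)$ depend only on the regressors, have zero column sums, and satisfy $A'X_1B=I_r$ and $A'X_jB=0$ for $j\ge2$.
\end{assum}

Define
\[
\widehat\Pi=A'YB=\beta_1I_r+M,\qquad M=A'UB,\qquad
\widetilde\beta=\frac1r\tr\widehat\Pi,\qquad R=\widehat\Pi-\widetilde\beta I_r .
\]
Then $\widetilde\beta-\beta_1=r^{-1}\tr M$, and the distribution of $R$ does not depend on $\beta$ or on the fixed effects.

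\begin{exm}\label{exdesign}
(a) Let $B$ have orthonormal columns that sum to zero, and suppose $\mathbb X=[X_1B,\dots,X_kB]$ has full column rank. Let $A'$ be the first $r$ rows of $(\mathbb X'\mathbb X)^{-1}\mathbb X'$. Then $\widehat\Pi$ is a block of the coefficient matrix of \cite{chamberlain}, whose off-diagonal entries are placebo effects. If $r=T-1$ and the eigenvalues of $\mathbb X'\mathbb X/N$ are bounded away from zero, then $\|A\|\|B\|/\sqrt r=O((NT)^{-1/2})$.

(b) Let $k=1$, and let $X_1=\sum_ld_lp_lq_l'$ be the singular value decomposition, with $d_1\ge d_2\ge\cdots$. For $r\le\operatorname{rank}X_1$, take $p_l/\sqrt{d_l}$ and $q_l/\sqrt{d_l}$, $l\le r$, as the columns of $A$ and $B$. Then $\|A\|\|B\|=1/d_r$. Call the design \emph{regular} with constant $\gamma$ if $d_1^2\le\gamma\|X_1\|_F^2/n$, where $n=\min(N,T)$. For $r=\lceil n/(2\gamma)\rceil$ we then have $nd_r^2\ge\|X_1\|_F^2-(r-1)d_1^2\ge\|X_1\|_F^2/2$. Hence $\|A\|\|B\|/\sqrt r\le2\sqrt\gamma/\|X_1\|_F$.
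\end{exm}

\subsection{Validity in finite samples}

The main theorem concerns the interval
\[
\I=\Big[\widetilde\beta\pm\frac{c_\tau}{r}\big(|\tr R^2|^{1/2}+\|R\|\big)\Big].
\]
Here $\tr R^2=\sum_{a,b}R_{ab}R_{ba}$, which is not a sum of squares and may be negative.

\begin{thm}\label{main}
There are a numerical constant $C$ and a number $c_\tau$, depending only on $\tau$, with the following properties. Suppose Assumptions \ref{shocks} and \ref{design} hold with $r\ge C\log(1/\tau)$.

(i) For all $N$, $T$ and $\beta$, $P(\beta_1\in\I)\ge1-\tau$.

(ii) If, in addition, $E\exp\{\tr(F'U)\}\le\exp(\sigma^2\|F\|_F^2/2)$ for all $F$, then
\[
E|\I|\le Cc_\tau\sigma\|A\|\|B\|/\sqrt r .
\]
\end{thm}

The interval does not use $\sigma$, and its coverage does not depend on the condition in (ii). For Gaussian errors, that condition says that the largest eigenvalue of $\var(\vecc U)$ is at most $\sigma^2$. Under a regular design, the length in (ii) is of order $\sigma/\|X_1\|_F$, which is $(NT)^{-1/2}$ for regressors of unit scale. By Theorem \ref{lower}(i), this order cannot be improved even if the errors are known to be i.i.d.\ normal. The proof gives $c_\tau=O(\tau^{-1}\log(1/\tau))$ with constants that are not optimized. For applications, the explicit critical values of the next two subsections are more useful.

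For Gaussian errors the term $\|R\|$ is unnecessary, and the interval then adapts to strong dependence as well. Let $\widetilde{se}^{\,2}=|\tr R^2|/\{r(r-1)\}$. This is the modulus of Student's variance formula applied to the complex eigenvalues of $\widehat\Pi$.

\begin{prop}\label{gauss}
Let $U$ be centered Gaussian and satisfy \eqref{sym}, and let Assumption \ref{design} hold with $r\ge2$. For some $c_\tau'$ depending only on $\tau$, the interval $[\widetilde\beta\pm c_\tau'\widetilde{se}]$ has coverage at least $1-\tau$. If
$\Sigma_T\otimes\Sigma_N\preceq\var(\vecc U)\preceq\gamma\,\Sigma_T\otimes\Sigma_N$
for some covariance matrices $\Sigma_T,\Sigma_N$ and some $\gamma\ge1$, then $E\widetilde{se}^{\,2}\le7\gamma\var(\widetilde\beta)$.
\end{prop}

The matrices $\Sigma_T$ and $\Sigma_N$ are arbitrary, so unit roots and strong factors may be present together.

\subsection{Normal critical values and short panels}\label{secnormal}

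Call a centered, square-integrable random matrix $U$ \emph{reversible} if $E\tr\{(F'U)^2\}\ge0$ for all $F$. Equivalently, replacing each $Eu_{it}u_{js}$ by $Eu_{is}u_{jt}$ produces another covariance matrix. This holds under \eqref{sym}. It also holds for every covariance-stationary vector process $u_t$, because the new matrix is then the covariance of the time-reversed panel. Reversibility is preserved by independent sums and by maps $U\mapsto A'UB$ for arbitrary $A$ and $B$. The class therefore includes integrated processes and rescalings by unit or by period.

For $r>z_\tau^2$, define
\[
\I_F=\big\{b:|\tr(\widehat\Pi-bI_r)|\le z_\tau\|\widehat\Pi-bI_r\|_F\big\}
=\Big[\widetilde\beta\pm\frac{z_\tau\|R\|_F}{\sqrt{r(r-z_\tau^2)}}\Big].
\]

\begin{thm}\label{normal}
Let $\tau\le0.08$, let Assumption \ref{design} hold with $r>z_\tau^2$, and let $U$ be reversible.

(i) If $U$ is Gaussian, then $P(\beta_1\in\I_F)\ge1-\tau$ for all $N$ and $T$.

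(ii) Consider a sequence of models with $r$ fixed and $U=\sum_gU_g$, where the $U_g$ are independent and centered. If $\sum_gE\|A'U_gB\|_F^3=o\{(E\|M\|_F^2)^{3/2}\}$, then $\liminf P(\beta_1\in\I_F)\ge1-\tau$.

(iii) If $\var(\vecc U)\preceq\sigma^2I$, then $E|\I_F|\le2z_\tau\sigma\|A\|\|B\|(1-z_\tau^2/r)^{-1/2}$.
\end{thm}

In (ii), $U_g$ may be the errors of the $g$th unknown cluster. It need not be symmetric or of rank one. At the 5\% level, $r=4$ is enough. With the design of Example \ref{exdesign}(a), five periods thus give a valid interval of length $O(N^{-1/2})$. The theorem also applies to a staggered binary treatment with a never-treated group and at least four adoption dates after the first period, since $\operatorname{rank}X_1$ equals the number of such dates.

The bound in (iii) exceeds that of Theorem \ref{main} by a factor of order $\sqrt r$. Theorem \ref{lower}(ii) shows that this factor is the price of allowing arbitrary reversible leads and lags.

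\subsection{A standard error for OLS}\label{secols}

Let $\widehat\beta$ be the fixed-effects OLS estimator and $\widehat U$ its residual matrix. Write $\widehat\beta_1-\beta_1=\tr(F'U)$. The weight matrix $F$, with columns $F_t$, has zero row and column sums. For an integer $L\ge0$ and a matrix $H$ with columns $H_t$, define
\[
Q_L(H)=\sum_{|t-s|\le L}(F_t'H_t)(F_s'H_s)+\sum_{|t-s|>L}(F_t'H_s)(F_s'H_t),
\qquad \widehat{se}=|Q_L(\widehat U)|^{1/2}.
\]
The first sum is the Driscoll--Kraay estimator with a truncated kernel. The second restores the long lags, which that estimator discards, by exchanging their dates. Note that $Q_0(H)=\tr\{(F'H)^2\}$.

Let $V=\var(\widehat\beta_1)$, and let $\nu_->0$ and $\nu_+$ be the extreme eigenvalues of $\var(\vecc U)$. Write $\dot H$ for $H$ with its row and column means removed, and put
\[
a(h)=\max_t\|Eu_tu_{t-h}'-Eu_{t-h}u_t'\|.
\]
Limits are taken as $N,T\to\infty$ with $k$ fixed.

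\begin{assum}\label{linear}
(i) $U=\sum_{g=1}^G\xi_g\Lambda_g$, where the $\Lambda_g$ are nonrandom and the $\xi_g$ are independent, with mean zero, variance one and $E\xi_g^4\le\kappa$ for a fixed $\kappa$.

(ii) $(\nu_+/\nu_-)\{(L+1)\|F\|^2/\|F\|_F^2+L/\sqrt T\}\to0$.

(iii) $\sum_{h>L}a(h)=o(\nu_-)$.

(iv) $\sum_g[\{\tr(F'\Lambda_g)\}^4+Q_L(\dot\Lambda_g)^2]=o(V^2)$.
\end{assum}

Condition (ii) requires the regressor to have a large effective rank. For a regressor with i.i.d.\ normal entries, $\|F\|^2/\|F\|_F^2$ is of order $1/N+1/T$. Condition (iii) restricts only the antisymmetric part of the lagged covariances, whereas \cite{bcl} restrict the whole of them. Under \eqref{sym} it holds with $L=0$, and no tuning parameter remains. Condition (iv) says that no single innovation matters. It can always be met for Gaussian errors, by splitting each $\xi_g$ into many independent pieces. It follows from (ii) when each $\Lambda_g$ has rank one, since then $Q_L(\dot\Lambda_g)=\{\tr(F'\Lambda_g)\}^2\le\nu_+\|F\|^2=o(V)$ and these terms sum to $V$.

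\begin{thm}\label{ols}
Under Assumption \ref{linear}, $\widehat{se}^{\,2}=O_P(V\nu_+/\nu_-)$, and for every $x>0$,
\[
\limsup P\big(|\widehat\beta_1-\beta_1|>x\,\widehat{se}\big)\le\frac{0.484}{x^2}+\frac{4.5}{x^6}+\frac14P(|Z|\ge x).
\]
In particular, $[\widehat\beta_1\pm3.3\,\widehat{se}]$ has asymptotic coverage of at least $95\%$.
\end{thm}

There is no sparsity condition, and when $L=0$ there is no separate condition linking $N$ and $T$. For i.i.d.\ normal errors and $L=0$, the proof shows that $\widehat{se}^{\,2}/V$ converges in distribution to $|1+\sqrt2Z|$. The limiting interval is then about 1.84 times as long, on average, as the infeasible interval based on $V$. Taking the union with any conventional interval preserves coverage and protects against an accidentally small $\widehat{se}$.

\section{What Cannot Be Improved}\label{sec3}

Let $k=1$, and let $X=X_1$ have singular values $d_1\ge d_2\ge\cdots$. A confidence set $\I$ is \emph{valid} for a class of error distributions if its coverage is at least $1-\tau$ for every $\beta$ and every distribution in the class. We measure its length in the most favorable case, by
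\[
\ell(\I)=\sup_\beta E_\beta|\I|,
\]
where $E_\beta$ refers to i.i.d.\ $N(0,1)$ errors and zero fixed effects.

\begin{thm}\label{lower}
(i) If $\I$ is valid for i.i.d.\ $N(0,1)$ errors, then $\ell(\I)\ge2z_\tau/\|X\|_F$.

(ii) If $\I$ is valid for all reversible Gaussian errors, then $\ell(\I)\ge2z_\tau/\sqrt{d_1d_2}$. If it is valid for all centered Gaussian errors, then $\ell(\I)=\infty$.

(iii) If $\I$ is valid under Assumption \ref{shocks} and $\operatorname{rank}X<\log_2(1/\tau)$, then $\ell(\I)=\infty$.

(iv) Let $N$ be even. Let the rows of $F$ be nonzero, with norms within a factor $\gamma$ of one another, and put $V=\var\{\tr(F'U)\}$. Consider the Gaussian errors that satisfy Assumption \ref{shocks}, have independent clusters of size at most two, and have covariance eigenvalues in $[1/2,3/2]$. For every $T$ and every estimator $\widehat V$, even one that observes $U$, some distribution in this class has
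\[
P\big(|\widehat V/V-1|>1/(10\gamma)\big)>1/5 .
\]
\end{thm}

Parts (i) and (iii) show that the length and the rank requirement in Theorem \ref{main} are of the right order. When $d_1=\dots=d_r$, part (ii) and Theorem \ref{normal}(iii) differ only by the factor $(1-z_\tau^2/r)^{-1/2}$. For such designs $\I_F$ is asymptotically shortest among sets valid for the reversible Gaussian class, including the constant. Part (ii) also shows that some restriction on leads and lags is indispensable, and that a design with $d_2=0$, such as a single adoption date, admits no interval of finite expected length for that class. By part (iv), neither thresholding nor any other method yields a uniformly consistent standard error once the time-series restrictions are dropped.

\section{Conclusions}\label{sec4}

Unknown clusters and arbitrary serial correlation together rule out consistent standard errors, but they do not rule out confidence intervals of the usual order. What is needed is a regressor of sufficient rank and a restriction on leads and lags across units. The methods rely on strict exogeneity and a common slope, so they do not cover lagged dependent variables. We have not determined the best constant in Theorem \ref{main}, and we report no simulations.

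\appendix
\section{Appendix}\label{app}

\subsection{Preliminary lemmas}

\begin{lem}\label{red}
Let $M$ be a reversible $r\times r$ matrix and $\Omega=EMM'$. Then $E\{\tr(F'M)\}^2\le\tr(F'\Omega F)$ for all $F$. That is, $\var(\vecc M)\preceq I\otimes\Omega$.
\end{lem}
\begin{proof}
The matrix $H=F'M$ is reversible. For $a<b$ and $J=e_ae_b'-e_be_a'$,
\[
0\le E\tr\{(J'H)^2\}=E(H_{ab}^2+H_{ba}^2-2H_{aa}H_{bb}).
\]
Summing over $a<b$ gives $E(\tr H)^2\le E\|H\|_F^2=\tr(F'\Omega F)$.
\end{proof}

The next lemma is a standard application of Stein's method, in the spirit of the central limit theorem of \cite{dejong}.

\begin{lem}\label{stein}
Let the $\xi_g$ be as in Assumption \ref{linear}(i). Let $s\in\mathbb R^G$, let $K^\circ$ be symmetric with zero diagonal, and let $\rho\ge\max(\|K^\circ\|,\max_gs_g^2)$. Put $S=s'\xi$, $W=\xi'K^\circ\xi$ and $\sigma^2=2\|K^\circ\|_F^2$. For all real $a,b$ and all $1$-Lipschitz $h$,
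\[
\big|Eh(aS+bW)-Eh\big((a^2\|s\|^2+b^2\sigma^2)^{1/2}Z\big)\big|\le C_\kappa(|a|\sqrt\rho+|b|\rho),
\]
where $C_\kappa$ depends only on $\kappa$.
\end{lem}
\begin{proof}
By scaling, assume that $H=aS+bW$ has variance $a^2\|s\|^2+b^2\sigma^2=1$. The equation $f'(x)-xf(x)=h(x)-Eh(Z)$ has a solution with $|f'|\le1$ and $|f''|\le2$ \citep[Lemma 2.4]{cgs}. Put $w=K^\circ\xi$, $p=as+bw$ and $q=as+2bw$. Then $H=\sum_g\xi_gp_g$. For each $g$ we also have $H=H_g+\xi_gq_g$, where $(H_g,p_g,q_g)$ is independent of $\xi_g$. Two Taylor expansions give
\[
E\xi_gp_gf(H)=E\xi_gp_g\{f(H)-f(H_g)\}=Ep_gq_gf'(H)+r_g,\qquad |r_g|\le C_\kappa E|p_g|q_g^2 .
\]
Hence $|Eh(H)-Eh(Z)|\le E|p'q-1|+C_\kappa\sum_gE|p_g|q_g^2$.

The variable $p'q=a^2\|s\|^2+3ab\,s'K^\circ\xi+2b^2\xi'(K^\circ)^2\xi$ has mean one. Its standard deviation is at most $3|ab|\rho\|s\|+C_\kappa b^2\rho\sigma\le C_\kappa|b|\rho$. The rows $K_g^\circ$ have norm at most $\rho$, so $E|w_g|^3\le C_\kappa\|K_g^\circ\|^3\le C_\kappa\rho\|K_g^\circ\|^2$. Therefore
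\[
\sum_gE|p_g|q_g^2\le C_\kappa(|a|^3\sqrt\rho\,\|s\|^2+|b|^3\rho\sigma^2)\le C_\kappa(|a|\sqrt\rho+|b|\rho).\qedhere
\]
\end{proof}

\begin{lem}\label{small}
For $\sigma,w\ge0$, $\;P(|1+\sigma Z|\le w)\le0.484w+0.3w^3+\frac141\{w\ge1\}$.
\end{lem}
\begin{proof}
The bound exceeds one when $w\ge1$, so let $w<1$ and $\sigma>0$. The probability is then at most $1/2$, which settles $w\ge0.78$. Let $\phi$ be the standard normal density. At $y<1$, the density of $1+\sigma Z$ is at most $\phi(1)/(1-y)$, because $x\phi(x)\le\phi(1)$. The probability is thus at most $2\phi(1)\operatorname{artanh}w$. Finally, $2\phi(1)<0.484$, and $\operatorname{artanh}w\le w+0.56w^3$ for $w\le0.78$.
\end{proof}

The following self-normalized inequalities are the core of Theorem \ref{main}. Their normalizers depend only on the sum $M$, not on its terms.

\begin{lem}\label{self}
Let $M=\sum_g\varepsilon_gD_g$, where the $D_g$ are fixed $r\times r$ matrices of rank at most one and the $\varepsilon_g$ are independent uniform signs. For a sufficiently large numerical $C$, put $t_\tau=C\sqrt{\log(1/\tau)}\ge1$ and $q_\tau=t_\tau/\tau$. Then

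(i) $P(|\tr M|>t_\tau\|M\|_F)\le\tau$;

(ii) $P\{|\tr M|>q_\tau(|\tr M^2|^{1/2}+\|M\|)\}\le\tau$.
\end{lem}
\begin{proof}
We use Hoeffding's inequality, $P(|s'\varepsilon|>u\|s\|)\le2e^{-u^2/2}$, and the Hanson--Wright inequality \citep{rv},
\[
P(|\varepsilon'K\varepsilon-\tr K|>x)\le2\exp\{-c\min(x^2/\|K\|_F^2,\;x/\|K\|)\}.
\]
Choose $u$ with $2e^{-u^2/2}=\tau/3$, and let $m$ be the smallest integer with $2e^{-cm/4}\le\tau/3$. Both $u^2$ and $m$ are $O(\log(1/\tau))$.

Let $\Omega=\sum_gD_gD_g'$ have eigenvalues $a_1\ge a_2\ge\cdots$. If $\operatorname{rank}\Omega<m$, then $\operatorname{rank}M<m$. In that case $|\tr M|\le\sqrt m\|M\|_F\le m\|M\|$ and both claims hold. So assume $a_m>0$.

Since $\tr D^2=(\tr D)^2$ for every $D$ of rank at most one, $M$ is reversible. Let $H$ be symmetric, with $H\Omega H\preceq\theta I$ and $\tr(H\Omega H)=m\theta$. Then $\|HM\|_F^2=\varepsilon'K\varepsilon$, where $K$ is the Gram matrix of the $HD_g$. It has the same nonzero eigenvalues as $\var(\vecc HM)$. By Lemma \ref{red}, $\|K\|\le\theta$. Also $\tr K=m\theta$, so $\|K\|_F^2\le m\theta^2$. Thus
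\begin{equation}\label{hw}
P(\|HM\|_F^2<m\theta/2)\le\tau/3 .
\end{equation}

(i) Choose $\theta>0$ with $\sum_j\min(a_j,\theta)=m\theta$. This is possible by continuity, since $\operatorname{rank}\Omega\ge m$. Let $H$ have the eigenvectors of $\Omega$ and eigenvalues $\min(1,\theta/a_j)^{1/2}$. By \eqref{hw}, $m\theta\le2\|M\|_F^2$ except with probability $\tau/3$.

Let $P$ project onto the eigenvectors with $a_j>\theta$, and put $P^\perp=I-P$. Then $\operatorname{rank}P\le m$, so $|\tr(PM)|\le\sqrt m\|M\|_F$. Moreover,
\[
\sum_g\{\tr(P^\perp D_g)\}^2\le\sum_g\|P^\perp D_g\|_F^2=\tr(P^\perp\Omega)\le m\theta .
\]
Hence $|\tr(P^\perp M)|\le u\sqrt{m\theta}$ except with probability $\tau/3$. Outside the two exceptional events, $|\tr M|\le(\sqrt m+\sqrt2u)\|M\|_F$.

(ii) Now let $\theta=a_m$, and let $P$ project onto $m$ leading eigenvectors of $\Omega$. Let $H$ equal $\Omega^{-1/2}$ on the range of $P$ and zero on its complement, so that $H\Omega H=P$. Since $\|HM\|_F^2\le m\|M\|^2/\theta$, inequality \eqref{hw}, applied with $1$ in place of $\theta$, gives
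\begin{equation}\label{floor}
\theta\le2\|M\|^2\qquad\text{except with probability }\tau/3 .
\end{equation}
Put $\bar D_g=P^\perp D_gP^\perp$ and $\bar M=\sum_g\varepsilon_g\bar D_g$. We have
\[
\tr M-\tr\bar M=\tr(PM),\qquad \tr M^2-\tr\bar M^2=\tr(PM^2)+\tr(P^\perp MPM).
\]
Each matrix on the right has rank at most $m$. Therefore
\begin{equation}\label{trim}
|\tr M|\le|\tr\bar M|+m\|M\|,\qquad|\tr\bar M^2|\le|\tr M^2|+2m\|M\|^2 .
\end{equation}
Let $v=\sum_g(\tr\bar D_g)^2$. By Hoeffding's inequality, $|\tr\bar M|\le u\sqrt v$ except with probability $\tau/3$. It remains to bound $v$ by observable quantities.

Let $K_{gh}=\tr(\bar D_g\bar D_h)$. Each $\bar D_g$ has rank at most one, so $\tr K=v$. Since $E\bar M\bar M'\preceq P^\perp\Omega P^\perp\preceq\theta I$, Lemma \ref{red} shows that the Gram matrix of the $\bar D_g$ has norm at most $\theta$. Hence, for every vector $x$,
\[
|x'Kx|=\Big|\tr\Big(\sum_gx_g\bar D_g\Big)^2\Big|\le\Big\|\sum_gx_g\bar D_g\Big\|_F^2\le\theta\|x\|^2 .
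\]
Thus $\tr\bar M^2=v+\varepsilon'K^\circ\varepsilon$, where $K^\circ$ is the off-diagonal part of $K$ and $\|K^\circ\|\le2\theta$.

Fix $\delta\le1/4$. If $v\le\theta/\delta^2$, then \eqref{floor} gives $v\le2\|M\|^2/\delta^2$. If instead $v>\theta/\delta^2$, we apply Lemma \ref{stein} with $s=0$ and $b=1$. Take a test function of $v+W$ that equals one on $[-\delta v,\delta v]$, vanishes outside $[-2\delta v,2\delta v]$, and has Lipschitz constant $1/(\delta v)$. Together with Lemma \ref{small}, this gives
\[
P(|\tr\bar M^2|\le\delta v)\le P(|1+\sigma Z/v|\le2\delta)+\frac{C\theta}{\delta v}\le C\delta .
\]
Take $\delta$ to be a small multiple of $\tau$, so that the last bound is at most $\tau/3$. In both cases, outside events of total probability at most $\tau$, \eqref{trim} yields
\[
|\tr M|\le m\|M\|+u\max\Big\{\frac{\sqrt2\|M\|}{\delta},\ \Big(\frac{|\tr M^2|+2m\|M\|^2}{\delta}\Big)^{1/2}\Big\}.
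\]
The right side is at most $q_\tau(|\tr M^2|^{1/2}+\|M\|)$ when $C$ is large enough.
\end{proof}

\subsection{Proofs of Theorem \ref{main} and Proposition \ref{gauss}}

Put $S=\tr M=r(\widetilde\beta-\beta_1)$. Since $M=R+(S/r)I$ and $\tr R=0$,
\begin{equation}\label{resid}
\|M\|_F^2=\|R\|_F^2+S^2/r,\qquad\tr M^2=\tr R^2+S^2/r,\qquad\|M\|\le\|R\|+|S|/r .
\end{equation}
Let $M^*$ denote an independent copy of $M$.

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
(i) Put $D_g=A'\lambda_gf_g'B$. By Assumption \ref{shocks}, $M$ has the same law as $\sum_g\varepsilon_gD_g$, with signs independent of the $D_g$. Lemma \ref{self} applies conditionally on the $D_g$, and hence unconditionally. Let $r\ge2t_\tau^2$ and $c_\tau=6t_\tau q_\tau$.

Suppose first that $r\le16q_\tau^2$. With probability at least $1-\tau$, we have $S^2\le t_\tau^2(\|R\|_F^2+S^2/r)$. This implies $|S|\le\sqrt2t_\tau\|R\|_F\le\sqrt{2r}\,t_\tau\|R\|\le c_\tau\|R\|$.

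Suppose next that $r>16q_\tau^2$. With probability at least $1-\tau$, by \eqref{resid},
\[
|S|\le q_\tau(|\tr R^2|^{1/2}+\|R\|)+q_\tau(r^{-1/2}+r^{-1})|S| .
\]
The last term is at most $|S|/2$. In both cases $\beta_1\in\I$.

(ii) Put $\varsigma=\sigma\|A\|\|B\|$. Then $E\exp\{\tr(F'M)\}\le\exp(\varsigma^2\|F\|_F^2/2)$, and so $\var(\vecc M)\preceq\varsigma^2I$. The $D_g$ are independent and symmetric, so they too are square integrable and centered. Write
\[
\tr M^2=\sum_g(\tr D_g)^2+\sum_{g\ne h}\tr(D_gD_h).
\]
The first sum is nonnegative, with mean $ES^2\le r\varsigma^2$. The second has mean zero and variance
\[
2\sum_{g\ne h}E\{\tr(D_gD_h)\}^2\le2E\{\tr(MM^*)\}^2\le2\varsigma^2E\|M^*\|_F^2\le2r^2\varsigma^4 .
\]
By \eqref{resid}, $E|\tr R^2|\le4r\varsigma^2$. Next, $\|M\|\le2\max a'Mb$, where $a$ and $b$ range over a $1/4$-net of the unit sphere with at most $9^r$ points. The sub-Gaussian maximal inequality gives $E\|M\|\le C\varsigma\sqrt r$. Since $\|R\|\le2\|M\|$, the bound on $E|\I|$ follows.
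\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{gauss}}]
Let $v=ES^2$, which we may assume is positive. By \eqref{swap} and \eqref{resid}, $E\tr R^2=(1-1/r)v$. Every nonzero polynomial $q$ of degree at most two in a Gaussian vector satisfies $P(|q|\le\epsilon E|q|)\le C\sqrt\epsilon$ \citep{cw}. Hence, for any $u,x>0$,
\[
P(|\widetilde\beta-\beta_1|>x\,\widetilde{se})\le P(|Z|>u)+P\big(|\tr R^2|\le(u/x)^2E\tr R^2\big)\le P(|Z|>u)+Cu/x .
\]
Take $u=z_{\tau/2}$ and $x=c_\tau'=2Cu/\tau$.

For Gaussian $M$, $\var(\tr M^2)=2E\{\tr(MM^*)\}^2$. This quantity is increasing in $\var(\vecc M)$, as one sees by conditioning on each copy in turn. If $\var(\vecc M)=P_T\otimes P_N$, direct computation gives $ES^2=\tr(P_TP_N)$ and $E\{\tr(MM^*)\}^2=\{\tr(P_TP_N)\}^2$. Applying this with $P_T=B'\Sigma_TB$ and $P_N=A'\Sigma_NA$, we get $\var(\tr M^2)\le2\gamma^2v^2$. Thus $E|\tr R^2|\le(3/2+\sqrt2\gamma)v$. The claim follows because $\var(\widetilde\beta)=v/r^2$ and $r/(r-1)\le2$.
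\end{proof}

\subsection{Proof of Theorem \ref{normal}}

\begin{lem}\label{tail}
If $M$ is a reversible Gaussian $r\times r$ matrix and $z\ge\sqrt3$, then
\[
P(|\tr M|>z\|M\|_F)\le P(|Z|>z).
\]
\end{lem}
\begin{proof}
Let $\Psi=z^2\var(\vecc M)$ and $\iota=\vecc I_r$. The variable $(\tr M)^2-z^2\|M\|_F^2$ is a quadratic form in independent standard normals, with matrix $z^{-2}\Psi^{1/2}\iota\iota'\Psi^{1/2}-\Psi$. This matrix has at most one positive eigenvalue. If it has none, there is nothing to prove. Otherwise, rescale $M$ so that this eigenvalue is one, and denote the others by $-\nu_l\le0$.

\emph{Step 1: an integral bound.} Let $y_j$ be the positive eigenvalues of $\Psi$, with orthonormal eigenvectors $v_j$. Put
\[
\pi_j=\frac{(\iota'v_j)^2y_j}{z^2(1+y_j)} .
\]
By the determinant formula for a rank-one update, the characteristic polynomial at $x>0$ equals $\det(xI+\Psi)\{1-\sum_j\pi_j(1+y_j)/(x+y_j)\}$. It vanishes at $x=1$, so $\sum_j\pi_j=1$. Dividing by $x-1$ and using the weighted arithmetic--geometric mean inequality,
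\[
\prod_l(1+\nu_l/x)=\prod_j(1+y_j/x)\sum_j\frac{\pi_j}{1+y_j/x}\ \ge\ \prod_j(1+y_j/x)^{1-\pi_j}.
\]
Let $\mu$ be the arcsine distribution on $(0,1)$. The formula of \cite{craig} states that $P(Z^2>a)=\int e^{-a/(2x)}\mu(dx)$ for $a\ge0$. The probability to be bounded is therefore
\begin{equation}\label{integral}
P\Big(Z^2>\sum_l\nu_lZ_l^2\Big)=\int\prod_l(1+\nu_l/x)^{-1/2}\mu(dx)\le\int\prod_j(1+y_j/x)^{-(1-\pi_j)/2}\mu(dx).
\end{equation}

\emph{Step 2: the use of reversibility.} Let $\omega(y)=y/\{z^2+(z^2-1)y\}$, and put $\Psi_1=z^2EMM'$. By Lemma \ref{red}, $\Psi\preceq I\otimes\Psi_1$. Since matrix inversion reverses order, $\omega$ is operator monotone, and
\begin{align}
\iota'\omega(\Psi)\iota&\le\iota'\{I\otimes\omega(\Psi_1)\}\iota=\tr\omega(\Psi_1)\nonumber\\
&=\tr\big[\Psi\{z^2I+(z^2-1)I\otimes\Psi_1\}^{-1}\big]\le\tr\omega(\Psi).\label{omega}
\end{align}
The second equality uses $\tr\{\Psi(I\otimes H)\}=\tr(\Psi_1H)$ for symmetric $H$. Put $\theta_j=(1-\pi_j)\omega(y_j)\ge0$. Because $\pi_j\{1+\omega(y_j)\}=(\iota'v_j)^2\omega(y_j)$, inequality \eqref{omega} gives
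\[
\Theta:=\sum_j\theta_j=1+\tr\omega(\Psi)-\iota'\omega(\Psi)\iota\ge1 .
\]
With $n_j=1/\omega(y_j)$, the last integrand in \eqref{integral} is $\prod_j\{(1+y_j/x)^{-n_j/2}\}^{\theta_j}$. Replacing $\theta_j$ by $\theta_j/\Theta$ can only increase it. By H\"older's inequality, \eqref{integral} is at most
\[
\max_j\int(1+y_j/x)^{-n_j/2}\mu(dx)=\max_jP(Z^2>y_j\chi^2_{n_j}),
\]
where the chi-square variable is independent of $Z$.

\emph{Step 3: a Student tail bound.} Fix $y>0$ and let $n=1/\omega(y)=z^2/y+z^2-1$. We use a comparison due to \cite{wallace}. The variable $\zeta=\log(1+Z^2/\chi_n^2)$ has density proportional to
\[
(1-e^{-w})^{-1/2}e^{-nw/2}=w^{-1/2}e^{-(n-1/2)w/2}\Big\{\frac{w}{2\sinh(w/2)}\Big\}^{1/2},\qquad w>0 .
\]
The last factor is decreasing, so $(n-1/2)\zeta$ is stochastically smaller than $Z^2$. Hence $P(Z^2>y\chi_n^2)\le P\{Z^2>(n-1/2)\log(1+y)\}$. Finally, $z^2\ge3$ gives $n-1/2\ge z^2(1/y+1/2)$, and $\log(1+y)\ge2y/(2+y)$. Thus $(n-1/2)\log(1+y)\ge z^2$.
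\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{normal}}]
The event $\beta_1\notin\I_F$ is the event $|\tr M|>z_\tau\|M\|_F$, and $z_\tau>\sqrt3$ for $\tau\le0.08$. Part (i) is therefore Lemma \ref{tail}.

For (ii), normalize $E\|M\|_F^2=1$ and pass to a subsequence along which $\var(\vecc M)$ converges. By Lyapunov's theorem, $M$ converges in distribution to a Gaussian matrix $M_\infty$. This limit is reversible and is nonzero almost surely. For any $z\in(\sqrt3,z_\tau)$, the portmanteau theorem and Lemma \ref{tail} give
\[
\limsup P(\beta_1\notin\I_F)\le P(|\tr M_\infty|\ge z_\tau\|M_\infty\|_F)\le P(|Z|>z).
\]
Now let $z\uparrow z_\tau$.

Part (iii) follows from $E\|R\|_F^2\le E\|M\|_F^2\le r^2\sigma^2\|A\|^2\|B\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{ols}}

We have $V\ge\nu_-\|F\|_F^2$. Write $m_{ts}=F_t'u_s$, so that
\begin{equation}\label{band}
Q_L(U)=\tr\{(F'U)^2\}+\sum_{0<|t-s|\le L}(m_{tt}m_{ss}-m_{ts}m_{st}).
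\end{equation}
The first term is at most $\|F\|^2\|U\|_F^2$ in absolute value, and each summand is at most $2\|F\|^2\|u_t\|\|u_s\|$. So the symmetric matrix of the form $Q_L$ has operator norm at most $\bar q=(4L+1)\|F\|^2$. By Assumption \ref{linear}(ii), $\nu_+\bar q=o(V)$. This matrix is obtained from $\vecc F(\vecc F)'$ by transposing blocks, so its Frobenius norm is $\|F\|_F^2$.

\emph{Step 1: residuals.} Let $Z_1,\dots,Z_k$ be an orthonormal basis of the span of the $X_j$. Then $\widehat U=\dot U-\sum_j\tr(Z_j'U)Z_j$, and each coefficient is $O_P(\nu_+^{1/2})$. The bilinear form associated with $Q_L$, evaluated at $(Z_j,\dot U)$, is a linear functional of $U$ of norm at most $\bar q$. It is therefore $O_P(\bar q\nu_+^{1/2})$. Hence $Q_L(\widehat U)=Q_L(\dot U)+O_P(\nu_+\bar q)=Q_L(\dot U)+o_P(V)$.

\emph{Step 2: the mean.} By Assumption \ref{linear}(iii) and the Cauchy--Schwarz inequality,
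\[
|V-EQ_L(U)|=\Big|\sum_{|t-s|>L}F_t'(Eu_tu_s'-Eu_su_t')F_s\Big|\le2\|F\|_F^2\sum_{h>L}a(h)=o(V).
\]
Replacing $U$ by $\dot U$ replaces $m_{ts}$ by $m_{ts}-\bar m_t$, where $\bar m_t=T^{-1}\sum_sm_{ts}$. The first term of \eqref{band} is unchanged, because $\sum_tF_t=0$. Each summand changes by $\bar m_t(m_{st}-m_{ss})+\bar m_s(m_{ts}-m_{tt})$. Since $E\bar m_t^2\le\nu_+\|F_t\|^2/T$ and $Em_{st}^2\le\nu_+\|F_s\|^2$, the mean of \eqref{band} changes by at most $8L\nu_+\|F\|_F^2/\sqrt T=o(V)$. Thus $EQ_L(\dot U)=V+o(V)$.

\emph{Step 3: the limit.} Write $\widehat\beta_1-\beta_1=S=s'\xi$ and $Q_L(\dot U)=\xi'K\xi$ with $K$ symmetric. Then
\[
\tr K=V+o(V),\qquad\|K\|\le\nu_+\bar q=o(V),\qquad\|K\|_F\le\nu_+\|F\|_F^2\le V\nu_+/\nu_- .
\]
The first and last of these give $\widehat{se}^{\,2}=O_P(V\nu_+/\nu_-)$.

Now normalize $V=1$. By Assumption \ref{linear}(iv), $\max_gs_g^2\to0$ and $\sum_gK_{gg}(\xi_g^2-1)=o_P(1)$. So $Q_L(\widehat U)=1+W+o_P(1)$, where $W=\xi'K^\circ\xi$, and Lemma \ref{stein} applies with $\rho\to0$. Pass to a subsequence along which $\sigma=\sqrt2\|K^\circ\|_F$ converges in $[0,\infty]$.

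If $\sigma\to\infty$, then $W/\sigma$ is asymptotically standard normal. Hence $\widehat{se}\to\infty$ in probability, and the rejection probability tends to zero. If $\sigma\to\sigma_0<\infty$, the Cram\'er--Wold device shows that $(S,Q_L(\widehat U))$ converges in distribution to $(Z,1+\sigma_0Z')$. By Lemma \ref{small} with $w=Z^2/x^2$, and since $EZ^6=15$,
\[
\limsup P(|S|>x\,\widehat{se})\le P(|1+\sigma_0Z'|\le Z^2/x^2)\le\frac{0.484}{x^2}+\frac{4.5}{x^6}+\frac14P(|Z|\ge x).
\]
At $x=3.3$ the right side is below $0.049$. For i.i.d.\ normal errors and $L=0$, we have $\|K\|_F=V$, so $\sigma_0=\sqrt2$. \qed

\subsection{Proof of Theorem \ref{lower}}

Let $U_0$ have i.i.d.\ $N(0,1)$ entries, and let $P_b$ be the law of $bX+U_0$.

\emph{Parts (i) and (ii).} As in \cite{ks}, we add a common shock that mimics a change in the parameter. Suppose $\I$ is valid for $U=U_0+\sqrt h\,ZX$, where $h\ge0$ and $Z$ is independent of $U_0$. Give $\beta$ a centered normal prior. The posterior is normal, with a nonrandom variance $v$ that tends to $h+\|X\|_F^{-2}$ as the prior variance grows. A set of measure $|\I|$ has posterior probability at most $2\Phi(|\I|/(2\sqrt v))-1$, where $\Phi$ is the standard normal distribution function. This is concave in $|\I|$, so Jensen's inequality gives $E|\I|\ge2z_\tau\sqrt v$ under the marginal law of $Y$. That law is a mixture of the $P_b$. Hence
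\[
\ell(\I)\ge2z_\tau(h+\|X\|_F^{-2})^{1/2}.
\]
Taking $h=0$ proves (i), and letting $h\to\infty$ proves the second claim of (ii). With $X=\sum_ld_lp_lq_l'$, we also have
\[
E\tr\{(F'U)^2\}=\|F\|_F^2+h\sum_{l,m}d_ld_m(p_l'Fq_m)(p_m'Fq_l)\ge(1-hd_1d_2)\|F\|_F^2 .
\]
So $U$ is reversible whenever $hd_1d_2\le1$, which proves the first claim of (ii).

\emph{Part (iii).} Let $n=\operatorname{rank}X$, and fix $b$ and $\beta$. With independent uniform signs $\varepsilon_l$, the errors $U=U_0+(b-\beta)\sum_{l\le n}\varepsilon_ld_lp_lq_l'$ satisfy Assumption \ref{shocks}. With probability $2^{-n}$ all the signs are positive, and then $Y$ has law $P_b$. Validity at $\beta$ therefore implies $P_b(\beta\in\I)\ge1-2^n\tau>0$. Integrating over $\beta\in\mathbb R$ gives $E_b|\I|=\infty$.

\emph{Part (iv).} We use the cycle expansion familiar from problems with hidden matchings \citep{bh}. Let $n=N/2$, and let $w_i\in\mathbb R^T$ be the $i$th row of $F$ divided by its norm. Let $P_0$ be the law of $U_0$, under which $V=V_0=\|F\|_F^2$.

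For a permutation $\pi$ of $\{1,\dots,n\}$, define a centered Gaussian law $P_\pi$ as follows. Unit $i\le n$ is paired with unit $j=n+\pi(i)$, and the pairs are independent. Each row of $U$ has covariance $I_T$, and the cross-covariance within a pair is
\[
\Delta_{ij}=(w_iw_j'+w_jw_i')/4 .
\]
This matrix is symmetric, with rank at most two and norm at most $1/2$. By symmetry, the sum and the difference of the two rows are independent, so Assumption \ref{shocks} holds. Thus $P_\pi$ belongs to the stated class. If the two rows of $F$ have norms $a$ and $b$, the pair adds at least $ab/2\ge(a^2+b^2)/(4\gamma)$ to the variance. Therefore $V\ge\{1+1/(4\gamma)\}V_0$ under $P_\pi$.

Let $\mathcal L_\pi=dP_\pi/dP_0$, and let $D_\pi$ be the $nT\times nT$ cross-covariance matrix between the two halves of the sample. Gaussian integration gives
\[
E_0\mathcal L_\pi\mathcal L_{\pi'}=\det(I-D_\pi D_{\pi'}')^{-1}.
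\]
The matrix $D_\pi D_{\pi'}'$ has the block pattern of the permutation $\pi'^{-1}\pi$. Its nonzero blocks have rank at most two and norm at most $1/4$. A cycle of length $l$ contributes the factor $\det(I-H)^{-1}$, where $H$ is the product of its $l$ blocks. This factor is at most $(1-4^{-l})^{-2}\le1+\eta_l$, where $\eta_l=(28/9)4^{-l}$.

Let $c_l$ be the number of $l$-cycles in a uniform random permutation. The factorial moments of the cycle counts satisfy $E\prod_l\binom{c_l}{m_l}\le\prod_ll^{-m_l}/m_l!$. For the average $\bar{\mathcal L}$ of the $\mathcal L_\pi$, it follows that
\[
E_0\bar{\mathcal L}^2\le E\prod_l(1+\eta_l)^{c_l}\le\exp\Big(\sum_l\eta_l/l\Big)=\exp\Big(\frac{28}{9}\log\frac43\Big)<e .
\]

Suppose the error probability in (iv) were at most $1/5$ throughout the class. Let $\mathcal E$ be the event $\widehat V>\{1+1/(10\gamma)\}V_0$. Then $P_0(\mathcal E)\le1/5$. Also $P_\pi(\mathcal E)\ge4/5$ for every $\pi$, because $\{1-1/(10\gamma)\}\{1+1/(4\gamma)\}>1+1/(10\gamma)$. The Cauchy--Schwarz inequality then gives $4/5\le E_0\bar{\mathcal L}1_{\mathcal E}\le\sqrt{e/5}<3/4$, a contradiction. \qed

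\begin{thebibliography}{99}
\small
\bibitem[Arellano(1987)]{arellano} Arellano, M. (1987). Computing robust standard errors for within-groups estimators. \emph{Oxford Bulletin of Economics and Statistics} 49, 431--434.
\bibitem[Bai et al.(2019)]{bcl} Bai, J., Choi, S. H. and Liao, Y. (2019). Standard errors for panel data models with unknown clusters. arXiv:1910.07406.
\bibitem[Bai and Hsing(2005)]{bh} Bai, Z. and Hsing, T. (2005). The broken sample problem. \emph{Probability Theory and Related Fields} 131, 528--552.
\bibitem[Bakirov and Sz\'ekely(2005)]{bs} Bakirov, N. K. and Sz\'ekely, G. J. (2005). Student's $t$-test for Gaussian scale mixtures. \emph{Zapiski Nauchnykh Seminarov POMI} 328, 5--19.
\bibitem[Bertrand et al.(2004)]{bdm} Bertrand, M., Duflo, E. and Mullainathan, S. (2004). How much should we trust differences-in-differences estimates? \emph{Quarterly Journal of Economics} 119, 249--275.
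\bibitem[Cai(2021)]{cai} Cai, Y. (2021). Panel data with unknown clusters. arXiv:2106.05503.
\bibitem[Canay et al.(2017)]{crs} Canay, I. A., Romano, J. P. and Shaikh, A. M. (2017). Randomization tests under an approximate symmetry assumption. \emph{Econometrica} 85, 1013--1030.
\bibitem[Cao et al.(2021)]{chkv} Cao, J., Hansen, C., Kozbur, D. and Villacorta, L. (2021). Inference for dependent data with learned clusters. arXiv:2107.14677.
\bibitem[Carbery and Wright(2001)]{cw} Carbery, A. and Wright, J. (2001). Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Mathematical Research Letters} 8, 233--248.
\bibitem[Chamberlain(1982)]{chamberlain} Chamberlain, G. (1982). Multivariate regression models for panel data. \emph{Journal of Econometrics} 18, 5--46.
\bibitem[Chen et al.(2011)]{cgs} Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). \emph{Normal Approximation by Stein's Method}. Springer.
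\bibitem[Chiang et al.(2022)]{chs} Chiang, H. D., Hansen, B. E. and Sasaki, Y. (2022). Standard errors for two-way clustering with serially correlated time effects. arXiv:2201.11304.
\bibitem[Craig(1991)]{craig} Craig, J. W. (1991). A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. \emph{Proceedings of IEEE MILCOM}, 571--575.
\bibitem[de Jong(1987)]{dejong} de Jong, P. (1987). A central limit theorem for generalized quadratic forms. \emph{Probability Theory and Related Fields} 75, 261--277.
\bibitem[DellaVigna et al.(2025)]{dikr} DellaVigna, S., Imbens, G., Kim, W. and Ritzwoller, D. M. (2025). Using multiple outcomes to adjust standard errors for spatial correlation. arXiv:2504.13295.
\bibitem[Ding et al.(2026)]{dlzz} Ding, P., Lei, L., Zhang, Z. and Zhou, W. (2026). Two routes to validity: nonstandard standard errors are more robust than we think. arXiv:2612.17969.
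\bibitem[Driscoll and Kraay(1998)]{dk} Driscoll, J. C. and Kraay, A. C. (1998). Consistent covariance matrix estimation with spatially dependent panel data. \emph{Review of Economics and Statistics} 80, 549--560.
\bibitem[Efron(1969)]{efron} Efron, B. (1969). Student's $t$-test under symmetry conditions. \emph{Journal of the American Statistical Association} 64, 1278--1302.
\bibitem[Gneiting(2002)]{gneiting} Gneiting, T. (2002). Nonseparable, stationary covariance functions for space-time data. \emph{Journal of the American Statistical Association} 97, 590--600.
\bibitem[Hansen(2007)]{hansen} Hansen, C. B. (2007). Asymptotic properties of a robust variance matrix estimator for panel data when $T$ is large. \emph{Journal of Econometrics} 141, 597--620.
\bibitem[Hidalgo and Schafgans(2021)]{hs} Hidalgo, J. and Schafgans, M. (2021). Inference without smoothing for large panels with cross-sectional and temporal dependence. \emph{Journal of Econometrics} 223, 125--160.
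\bibitem[Hiroshima(2003)]{hiroshima} Hiroshima, T. (2003). Majorization criterion for distillability of a bipartite quantum state. \emph{Physical Review Letters} 91, 057902.
\bibitem[Horodecki and Horodecki(1999)]{hh} Horodecki, M. and Horodecki, P. (1999). Reduction criterion of separability and limits for a class of distillation protocols. \emph{Physical Review A} 59, 4206--4216.
\bibitem[Hounyo and Lin(2026)]{hl} Hounyo, U. and Lin, J. (2026). Bootstrap inference under general two-way clustering with serially and spatially dependent common effects. arXiv:2605.00709.
\bibitem[Ibragimov and M\"uller(2010)]{im} Ibragimov, R. and M\"uller, U. K. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{Journal of Business and Economic Statistics} 28, 453--468.
\bibitem[Kiefer and Vogelsang(2002)]{kv} Kiefer, N. M. and Vogelsang, T. J. (2002). Heteroskedasticity-autocorrelation robust testing using bandwidth equal to sample size. \emph{Econometric Theory} 18, 1350--1366.
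\bibitem[Kojevnikov and Song(2023)]{ks} Kojevnikov, D. and Song, K. (2023). Some impossibility results for inference with cluster dependence with large clusters. \emph{Journal of Econometrics} 237, 105524.
\bibitem[Leung(2022)]{leung} Leung, M. P. (2022). Dependence-robust inference using resampled statistics. \emph{Journal of Applied Econometrics} 37, 270--285.
\bibitem[Newey and West(1987)]{nw} Newey, W. K. and West, K. D. (1987). A simple, positive semi-definite, heteroskedasticity and autocorrelation consistent covariance matrix. \emph{Econometrica} 55, 703--708.
\bibitem[Peres(1996)]{peres} Peres, A. (1996). Separability criterion for density matrices. \emph{Physical Review Letters} 77, 1413--1415.
\bibitem[Rudelson and Vershynin(2013)]{rv} Rudelson, M. and Vershynin, R. (2013). Hanson--Wright inequality and sub-Gaussian concentration. \emph{Electronic Communications in Probability} 18, no.~82.
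\bibitem[Song and Hero(2023)]{sh} Song, D. and Hero, A. O. (2023). On separability of covariance in multiway data analysis. arXiv:2302.02415.
\bibitem[Vogelsang(2012)]{vogelsang} Vogelsang, T. J. (2012). Heteroskedasticity, autocorrelation, and spatial correlation robust inference in linear panel models with fixed-effects. \emph{Journal of Econometrics} 166, 303--319.
\bibitem[Wallace(1959)]{wallace} Wallace, D. L. (1959). Bounds on normal approximations to Student's and the chi-square distributions. \emph{Annals of Mathematical Statistics} 30, 1121--1130.
\end{thebibliography}

\end{document}
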